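# The length of arithmetic progressions represented by binary quadratic forms and norm forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elsholtz and Frei proved that a progression of difference $g$ represented by an irreducible binary quadratic form with field discriminant $\Delta$ has length $O(\sqrt{|\Delta|}\log g+|\Delta|^{7.999})$. Using the recent zero-free half-planes, we replace this by $(4+\varepsilon)\log g+O_\varepsilon((\log|\Delta|)^8)$, with an analogue for all norm forms. We prove that a polylogarithmic term is necessary: for every degree and every $g$, lengths $\gg\log|\Delta|/\log\log|\Delta|$ occur. Finally, we determine the maximal length exactly for almost all fundamental discriminants, in a wide range of $g$.

## 1. Introduction

Let $K$ be a number field of degree $n\ge2$, with discriminant $\Delta_K$ and normal closure $\tilde K$. As in [EF], a *norm form* of $K$ is
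$$F(x_1,\dots,x_n)=N(x_1\omega_1+\dots+x_n\omega_n)/N\mathfrak m,$$
where $\omega_1,\dots,\omega_n$ is a basis of $K$ over $\mathbb Q$ and $\mathfrak m$ is the fractional ideal it generates. A *binary form* means an irreducible primitive integral binary quadratic form that is not negative definite. Up to equivalence, binary forms are the norm forms of quadratic fields, and we then write $\Delta=\Delta_K$.

For an integer $g\ge1$, let $\kappa(F,g)$ be the largest $k$ such that $F(\mathbb Z^n)$ contains a progression $\ell,\ell+g,\dots,\ell+(k-1)g$.

### Earlier results

Improving on Dey and Thangadurai [DT], Elsholtz and Frei [EF] proved
$$\kappa(F,g)\ll\sqrt{|\Delta|}\,\log g+|\Delta|^{7.999}$$
for binary forms. They noted that $\sqrt{|\Delta|}$ can be replaced, ineffectively, by $|\Delta|^\varepsilon$. For norm forms they proved
$$\kappa(F,g)\ll_n|\Delta_{\tilde K}|^5\log g+|\Delta_{\tilde K}|^{694}.$$
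To my knowledge these are the best bounds in the literature.

In the other direction, [EF] obtain arbitrarily long progressions from the Green–Tao theorem, and Choudhry [Ch] constructs explicit ones with 9 or 11 terms. Neither result allows $g$ to be prescribed. For prescribed differences, the results I know concern two or three terms (Hooley [Ho], Brüdern and Dietmann [BD]). W. Jagy asked on MathOverflow how many consecutive integers a positive binary form can represent. I know of no earlier unconditional proof that this number is unbounded.

We use two theorems from preprints of 2026.

* **(Z1)** No Dirichlet $L$-function vanishes in $\Re s>7/8$ (OpenAI [OAI]).
* **(Z2)** No Dedekind zeta function vanishes in $\Re s>7/8$ (Liu [Li, Main theorem]).

Liu's boundary is in fact $0.87488\ldots$. It improves the value $31/32$ of Cureton and Thorner; see the introduction of [Li].

### New results

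Let $\delta$ be the proportion of elements of $\mathrm{Gal}(\tilde K/\mathbb Q)$ that fix none of the $n$ embeddings of $K$. Cameron and Cohen [CC] showed that $\delta\ge1/n$.

**Theorem 1.** *Let $1/2\le\theta<1$, and suppose that $\zeta_E(s)\neq0$ for $\Re s>\theta$ and all subfields $E\subseteq\tilde K$. Then for every norm form $F$ of $K$, every $g\ge1$ and every $\varepsilon>0$,*
$$\kappa(F,g)\le(2/\delta+\varepsilon)\log g+C_{n,\theta,\varepsilon}(\log|\Delta_K|)^{1/(1-\theta)}.$$
*In particular, by (Z1), every binary form satisfies*
$$\kappa(F,g)\le(4+\varepsilon)\log g+C_\varepsilon(\log|\Delta|)^8,$$
*and by (Z2), every norm form satisfies*
$$\kappa(F,g)\le(2n+\varepsilon)\log g+C_{n,\varepsilon}(\log|\Delta_K|)^8.$$

Theorem 1 follows quickly from the half-planes and the congruence argument of [EF]. The main work of this paper lies in the converse results, which need a different method. The first shows that the dependence on the discriminant is truly polylogarithmic.

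**Theorem 2.** *For all $n\ge2$, $k\ge2$ and $g\ge1$ there is a cyclic field $K$ of degree $n$ with $\log|\Delta_K|\ll_n k\log k$ such that $N(\mathcal O_K)$ contains a $k$-term progression of difference $g$. The implied constant does not depend on $g$.*

Thus, for fixed $n$ and $g$ and large $X$,
$$\frac{\log X}{\log\log X}\ll\max_{|\Delta_K|\le X}\ \max_F\ \kappa(F,g)\ll(\log X)^8.$$

For a given quadratic field, $\kappa(F,g)$ is maximised by a form of fundamental discriminant, since the lattice spanned by the $\omega_i$ lies in $\mathfrak m$. For such forms we find the exact value in almost all cases.

Let $\kappa_p(F,g)\le\infty$ be the supremum of the lengths of progressions of difference $g$ in $F(\mathbb Z_p^2)$, and put
$$\kappa_{\rm loc}(F,g)=\min_p\kappa_p(F,g).$$
Clearly $\kappa\le\kappa_{\rm loc}$. Write $\omega(m)$ for the number of distinct prime factors of $m$.

**Theorem 3.** *There is an absolute constant $c>0$ such that, for large $X$, all but $O(X^{1-c})$ fundamental discriminants $\Delta$ with $|\Delta|\le X$ have the following property. If $F$ is any binary form of discriminant $\Delta$, and*
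$$g\le X^c,\qquad k\le\frac{c\log X}{\omega(\Delta)+\log\log X},\tag{1}$$
*then $F$ represents a $k$-term progression of difference $g$ if and only if $k\le\kappa_{\rm loc}(F,g)$.*

For odd $m>0$ put $m^*=(-1)^{(m-1)/2}m$. For an odd prime $q$, let $p(q,g)$ be the least prime that is a quadratic non-residue modulo $q$ and does not divide $g$. "Almost all" means all but a proportion $o(1)$ as $X\to\infty$.

**Corollary 4.** *There is an absolute $c'>0$ such that the following hold, with $G_0=X^{c'/\log\log X}$.*

*(a) For almost all fundamental $\Delta$ with $|\Delta|\le X$, we have $\kappa(F,g)=\kappa_{\rm loc}(F,g)$ for every binary form $F$ of discriminant $\Delta$ and every $g\le G_0$.*

*(b) For almost all primes $q\le X$, every binary form $F$ of discriminant $q^*$ satisfies*
$$\kappa(F,g)=2p(q,g)-1\qquad\text{for all }g\le G_0.$$

*(c) If $G=G(X)\to\infty$ and $G\le G_0$, then for almost all primes $q\le X$ every such $F$ satisfies*
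$$\max_{g\le G}\kappa(F,g)=(4+o(1))\log G.$$

*(d) For every large $X$ there is a prime $q\le X$, $q\equiv3\pmod 4$, such that every positive definite form of discriminant $-q$ represents at least $c'\log X/\log\log X$ consecutive integers.*

Finally, lowering the exponent in Theorem 1 is at least as hard as lowering it for the least quadratic non-residue.

**Proposition 5.** *Let $A\ge2$. If $\kappa(F,g)\ll\log g+(\log|\Delta|)^A$ for all binary forms and all $g$, then the least quadratic non-residue modulo a prime $q$ is $O((\log q)^A)$.*

Theorem 2 and Proposition 5 use only classical results. Theorem 3 and Corollary 4 use (Z1) but not (Z2). Corollary 4(c) shows that the constant 4 occurs when the form varies. We do not prove that it is attained for one fixed form as $g\to\infty$.

**Method.** We force each term of the progression to be divisible by a perfect power $m_i^n$, where $m_i$ has so many ideal divisors that it removes the class group obstruction in a whole family of fields at once. It then suffices that the few prime factors of the cofactors split. We arrange this by varying the field. The pigeonhole step in Section 3 is a standard device (compare [SV]), and Lemma 9 uses the random subset products of Erdős and Rényi [ER].

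## 2. Proof of Theorem 1

Let $\mathcal P$ be the set of primes $p\nmid\Delta_K$ with no prime ideal of degree one above them in $K$.

We first recall the argument of [EF]. Each nonzero value of $F$ is, up to sign, the norm of an integral ideal. So a value divisible by $p\in\mathcal P$ is divisible by $p^2$. Suppose that $F$ represents a $k$-term progression of difference $g$. If $p\in\mathcal P$, $p\nmid g$ and $2p\le k$, then two terms differing by $pg$ are divisible by $p$. Both are then divisible by $p^2$, which is impossible. Hence
$$\log g\ge\sum_{p\in\mathcal P,\ p\le k/2}\log p.\tag{2}$$

Fix a small $\varepsilon_1>0$ and a smooth function $0\le\phi\le1$, compactly supported in $(0,1)$, with $\int\phi\ge1-\varepsilon_1$. Its Mellin transform $\hat\phi$ is entire and decays rapidly in vertical strips.

Let $E\subseteq\tilde K$. Only primes dividing $\Delta_K$ ramify in $E$, and their exponents in $\Delta_E$ are $O_n(1)$. So $\log|\Delta_E|\ll_n\log|\Delta_K|$. Shifting the Mellin integral of $-\zeta_E'/\zeta_E$ to $\Re s=-1/2$ gives, for $x\ge2$,
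$$\sum_{\mathfrak a}\Lambda_E(\mathfrak a)\phi(N\mathfrak a/x)=\hat\phi(1)x-\sum_\rho\hat\phi(\rho)x^\rho+O_{n,\phi}(\log|\Delta_K|),$$
where $\rho$ runs over the nontrivial zeros of $\zeta_E$.

There are $O_n(\log(|\Delta_K|(|t|+2)))$ zeros with $|\Im\rho-t|\le1$ [IK, Proposition 5.7]. So the sum over $\rho$ is $O_{n,\phi}(x^\theta\log|\Delta_K|)$. On the left, ideals whose norm is not prime contribute $O_n(\sqrt x)$, and those whose norm is a prime dividing $\Delta_K$ contribute $O_n(\log|\Delta_K|)$.

Let $\mathcal G=\mathrm{Gal}(\tilde K/\mathbb Q)$ and $E=\tilde K^H$, and let $\pi_H$ be the permutation character of $\mathcal G/H$. An unramified prime $p$ has $\pi_H(\mathrm{Frob}_p)$ primes of degree one above it in $E$. Therefore
$$\sum_{p\nmid\Delta_K}\pi_H(\mathrm{Frob}_p)\,\phi(p/x)\log p=\hat\phi(1)x+O_{n,\phi}(x^\theta\log|\Delta_K|).$$

Consider the indicator function of the elements of $\mathcal G$ that fix no embedding of $K$. It is a rational-valued class function, and its value at $\sigma$ depends only on $\langle\sigma\rangle$. By Artin's induction theorem [Se, §13.1] it equals $\sum_Hr_H\pi_H$ with $r_H\in\mathbb Q$. There are finitely many permutation groups of degree $n$, so we may take $\sum|r_H|\ll_n1$. Averaging over $\mathcal G$ gives $\sum r_H=\delta$. Consequently
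$$\sum_{p\in\mathcal P,\ p\le x}\log p\ge\delta(1-\varepsilon_1)x-O_{n,\phi}(x^\theta\log|\Delta_K|).$$

If $k\ge C(\log|\Delta_K|)^{1/(1-\theta)}$ with $C=C(n,\theta,\varepsilon_1)$ large, then (2) yields $\log g\ge\delta(1-2\varepsilon_1)k/2$. Choosing $\varepsilon_1$ small proves the general bound. For $n=2$ we have $\delta=1/2$ and $\zeta_K(s)=\zeta(s)L(s,\chi_\Delta)$, where $\chi_\Delta$ is the Kronecker symbol, so (Z1) suffices. ∎

## 3. Proof of Theorem 2

**Lemma 6.** *Let $q\ge(4n)^{2k}$ be prime, let $\psi$ be a character of order $n$ modulo $q$, and let $z^n=1$. Then at least $q/(2n^k)$ classes $\ell\bmod q$ satisfy $\psi(\ell+ig)=z$ for all $0\le i<k$.*

*Proof.* If $q\mid g$, the count is $(q-1)/n$. Otherwise expand
$$n^{-k}\sum_{\ell\bmod q}\ \prod_{i<k}\Big(1+\sum_{j=1}^{n-1}z^{-j}\psi^j(\ell+ig)\Big).$$
By Weil's bound [IK, Theorem 11.23], each nontrivial character sum has modulus at most $(k-1)\sqrt q$. The $k$ classes in which some $\ell+ig$ vanishes contribute at most $k$. So the count is at least $qn^{-k}-2k\sqrt q$. This suffices, since $\sqrt q\ge4kn^k$. ∎

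We use the following sieve theorem [HR, Chapter 10]. *For $k\ge2$ there is an integer $r=r(k)\ll k\log k$ with this property: if $k$ pairwise non-proportional integral linear polynomials have positive leading coefficients and their product has no fixed prime divisor, then the product has at most $r$ prime factors at infinitely many positive integers.* It is essential that $r$ does not depend on the coefficients.

**The candidate fields.** Put $s=n^{r+k}+1$. Let $q_1,\dots,q_s$ be the first $s$ primes that are $\equiv1\pmod n$ and at least $(4n)^{2k}$. By the prime number theorem modulo $n$, we have $\log q_j\ll_nk\log k$.

Choose a character $\psi_j$ of order $n$ modulo $q_j$. For $j\ne j'$, let $K_{jj'}$ be the cyclic field of degree $n$ attached to $\psi_j\bar\psi_{j'}$. By the conductor–discriminant formula, its discriminant has absolute value $(q_jq_{j'})^{n-1}$.

Every ideal class contains an integral ideal coprime to any given integer. Taking products of norms, we can therefore choose pairwise coprime positive integers $m_0,\dots,m_{k-1}$, coprime to $g\,k!\,q_1\cdots q_s$, such that for each $i$ every ideal class of every $K_{jj'}$ contains an integral ideal dividing $m_i$.

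**The progression.** By Lemma 6 and the Chinese remainder theorem, there is $\ell_0>0$ such that each $\ell_0+ig$ is divisible by $m_i^n$ and is a nonzero $n$-th power modulo every $q_j$. Let $e_i$ be the largest divisor of $\ell_0+ig$ composed of primes $\le k$. Put
$$W=k!\prod_jq_j\prod_ie_im_i^n,\qquad f_i(t)=\frac{\ell_0+ig+Wt}{e_im_i^n}\in\mathbb Z[t].$$

The $f_i$ have distinct roots. A prime dividing the leading coefficient of $f_i$ is at most $k$, or is some $q_j$, or divides some $m_{i'}$ with $i'\ne i$. In none of these cases does it divide the constant term. So $\prod f_i$ has no root modulo a prime $p\le k$, and at most $k$ roots modulo a prime $p>k$.

By the sieve theorem there is $t>0$ such that the numbers $a_i=e_if_i(t)$ have at most $r+k$ distinct prime factors in total. None of these primes is a $q_j$. Since $s>n^{r+k}$, two of the characters, say $\psi_j$ and $\psi_{j'}$, agree at all these primes. The primes then split completely in $K=K_{jj'}$.

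**The terms are integral norms.** Fix $i$. The number $a_i$ is a local norm at every place:

* at infinity, because it is positive;
* at the primes dividing it, because they split completely;
* at $q_j$ and $q_{j'}$, because it is an $n$-th power there by Hensel's lemma;
* elsewhere, because it is a unit and $K$ is unramified.

By Hasse's norm theorem, $a_i=N\alpha$ for some $\alpha\in K$. Also $a_i=N\mathfrak a$ for an integral ideal $\mathfrak a$, since its prime factors split.

Let $\sigma$ generate $\mathrm{Gal}(K/\mathbb Q)$. The ideal $(\alpha)\mathfrak a^{-1}$ has norm 1, and $\sigma$ permutes the primes above each $p$ cyclically. Hence $(\alpha)\mathfrak a^{-1}=\sigma(\mathfrak b)\mathfrak b^{-1}$ for some fractional ideal $\mathfrak b$. Write $\mathfrak b=(\gamma)\mathfrak c$ with $\mathfrak c$ integral and dividing $m_i$. Then $\beta=m_i\alpha\gamma/\sigma(\gamma)$ generates the integral ideal $m_i\mathfrak c^{-1}\sigma(\mathfrak c)\mathfrak a$. So $\beta\in\mathcal O_K$, and
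$$N\beta=m_i^na_i=(\ell_0+Wt)+ig.\qquad∎$$

## 4. Local values and flexible integers

From now on $F$ is a binary form of fundamental discriminant $\Delta$, and $(\cdot,\cdot)_p$ is the Hilbert symbol.

Ideals are locally principal. So over $\mathbb Z_p$ the form $F$ is equivalent to a unit multiple of the norm form of $\mathcal O_K\otimes\mathbb Z_p$. Hence there are signs $\eta_p=\eta_p(F)$ such that, for $0\ne a\in\mathbb Z_p$,
$$a\in F(\mathbb Z_p^2)\iff(a,\Delta)_p=\eta_p.\tag{3}$$
If $p\nmid\Delta$, then $\eta_p=1$ and $(a,\Delta)_p=\chi_\Delta(p)^{v_p(a)}$. If $p\mid\Delta$ is odd and $p\nmid a$, then $(a,\Delta)_p=(\frac ap)$. Hilbert reciprocity, applied to a positive value of $F$, gives $\prod_p\eta_p=1$.

Given $k$ and $g$, call $\ell\in\mathbb Z_p$ a *solution at $p$* if the numbers $\ell+ig$, $0\le i<k$, are nonzero and lie in $F(\mathbb Z_p^2)$.

**Lemma 7.**

*(a) Let $p\nmid\Delta$. Then $\kappa_p(F,g)=2p-1$ if $\chi_\Delta(p)=-1$ and $p\nmid g$. Otherwise $\kappa_p(F,g)=\infty$.*

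*(b) If $p\mid\Delta$ and $p\ge64^k$, then at least $2^{-k-1}p$ classes modulo $p$ consist of solutions at $p$.*

*(c) If $\kappa_p(F,g)\ge k$, then some class modulo $p^e$ consists of solutions at $p$, where $p^e\le kp^{7+v_p(g)}$.*

*Proof.* (a) If $p$ splits, every element of $\mathbb Z_p$ is represented. If $p\mid g$, take $\ell=1$. In the remaining case, the argument for (2) gives $\kappa_p\le2p-1$. The progression $jg$, $|j|<p$, consists of $0$ and units, so equality holds.

(b) This follows from (3) and Lemma 6 with $n=2$.

(c) Put $u=\max_{1\le j\le k}v_p(jg)$, so that $p^u\le kp^{v_p(g)}$. Adding a multiple of $p^{v_p(a)+3}$ to $a\ne0$ preserves its square class, and hence condition (3).

Take a represented $k$-term progression. Suppose that one term $a$, possibly zero, has $v_p(a)\ge u+3$. Then all other terms have valuation at most $u$. Since $F$ represents a unit, it represents some $a'$ of valuation $u+3$ or $u+4$. Translating the progression by $a'-a$ keeps every term represented. So we may assume that all terms have valuation at most $u+4$. Then the whole class of the first term modulo $p^{u+7}$ consists of solutions. ∎

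Call a positive integer $m$ *flexible* for $\Delta$ if every square class in the narrow class group $\mathrm{Cl}^+(\Delta)$ contains an integral ideal of norm $m^2$.

**Lemma 8.** *Suppose that $m$ is flexible for $\Delta$, and that the integer $a>0$ is represented by $F$ over every $\mathbb Z_p$. Then $F$ represents $m^2a$ over $\mathbb Z$.*

*Proof.* The positive values of $F$ are the norms of the integral ideals in a narrow class $C$. We use two facts of genus theory [Ca, Chapters 9 and 14]: $a$ is represented by some form in the genus of $F$, and two classes in the same genus differ by a square. Thus $a$ is the norm of an integral ideal in $CB^{-2}$ for some class $B$. Multiply it by an integral ideal of norm $m^2$ in $B^2$. ∎

Let $X$ be large and put $L=\log X$. By the explicit formula [Da, §§19–20], (Z1) gives, for nonprincipal $\psi$ modulo $r$ and $x\ge2$,
$$\Big|\sum_{p\le x}\psi(p)\log p\Big|+\Big|\sum_{p\le x}\psi(p)\Big|\ll x^{7/8}\log^2(rx).\tag{4}$$

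**Lemma 9.** *Let $k\le L$. There are pairwise coprime integers $m_0,\dots,m_{k-1}\le\exp(L^5)$, with all prime factors greater than $X$, each of which is flexible for every fundamental $\Delta$ with $|\Delta|\le X$.*

*Proof.* Put $Y=\exp(L^3)$. Let $|\Delta|\le X$ and let $\xi$ be a nontrivial character of $\mathrm{Cl}^+(\Delta)$. The classical prime ideal theorem [IK, Theorems 5.13 and 5.35] gives
$$\sum_{N\mathfrak p\le Y}\xi(\mathfrak p)\log N\mathfrak p=-\frac{Y^\beta}{\beta}+O\big(X^{O(1)}Ye^{-c_1\sqrt{\log Y}}\big).$$
Here $c_1>0$ is absolute, and the first term occurs only if there is an exceptional real zero $\beta$. So the real part of the sum is at most $o(Y)$. By (4) and the prime number theorem, $\sum_{N\mathfrak p\le Y}\log N\mathfrak p\sim Y$.

If $p$ splits, let $C_p$ be the class of a prime above $p$. Otherwise let $C_p=1$. Conjugate primes lie in inverse classes. Hence, uniformly in $\Delta$ and $\xi$,
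$$\sum_{p\le Y}(1-\Re\xi(C_p))\log p\ge(\tfrac12-o(1))Y.$$

Suppose that $m_0,\dots,m_{i-1}$ have been chosen. Choose $J=\lfloor L^2\rfloor$ primes $p_1,\dots,p_J$ independently, with probability proportional to $\log p$, from the primes in $(X,Y]$ that divide none of these numbers. The excluded primes have total weight $o(Y)$. For $|z|=1$ we have $|1+z|/2\le1-(1-\Re z)/4$. So the expectation of $|1+\xi(C_{p_j})|/2$ is at most $9/10$.

There are $O(X^2)$ pairs $(\Delta,\xi)$, and $X^2(9/10)^J\to0$. Some choice of the primes therefore satisfies
$$\sum_\Delta\sum_{\xi\ne1}\prod_{j\le J}\frac{|1+\xi(C_{p_j})|}2<1.$$
For any $\Delta$ and any class $B$, the number of sets $I\subseteq\{1,\dots,J\}$ with $\prod_{j\in I}C_{p_j}=B$ is then
$$\frac{2^J}{|\mathrm{Cl}^+(\Delta)|}\sum_\xi\bar\xi(B)\prod_{j\le J}\frac{1+\xi(C_{p_j})}2>0.$$

Put $m_i=p_1\cdots p_J$. Take such a set $I$, and discard from it the indices of non-split primes. For $j\in I$ let $\mathfrak p_j$ be the chosen prime above $p_j$. The ideal $\prod_{j\in I}\mathfrak p_j^2\prod_{j\notin I}(p_j)$ has norm $m_i^2$ and class $B^2$. ∎

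## 5. Proof of Theorem 3

The constant $c$ is taken sufficiently small. All implied constants are absolute and do not depend on $c$. Fix $k\le L$ and $g\le X^c$.

### 5.1. Trial progressions

Take the $m_i$ from Lemma 9 and put $M=\prod m_i^2$. Choose $0\le\ell_0<M$ with $m_i^2\mid\ell_0+ig$ for all $i$. Put $T=\lfloor\exp(L^7)\rfloor$. For integers $1\le t\le T$ define
$$a_i(t)=\frac{\ell_0+Mt+ig}{m_i^2},\qquad P(t)=\prod_{i<k}a_i(t).$$
These integers do not depend on $\Delta$, and $1\le a_i(t)\le T^2$.

The differences $(i-j)g$, $i\ne j$, have no prime factor greater than $X$. So a prime $p>X$ divides at most one of $a_0(t),\dots,a_{k-1}(t)$, and a prime dividing $m_j$ never divides $a_i(t)$ for $i\ne j$. It follows that the number $\rho(p)$ of roots of $P$ modulo any prime $p$ is at most $k$.

Put
$$R=L/5000,\qquad\mathcal T=\{1\le t\le T:\ \omega(P(t))\le R\}.$$

Let $\mathcal D$ be the finite set consisting of $1$ and all fundamental discriminants with no prime factor greater than $X$. For $\Delta\in\mathcal D$, let $\eta=(\eta_p)$ run over all systems of signs with $\eta_p=1$ for $p\nmid\Delta$. Define $w_{\Delta,\eta}(t)=1$ if
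$$(a_i(t),\Delta)_p=\eta_p\qquad\text{for all }i<k\text{ and all }p\le X,$$
and $w_{\Delta,\eta}(t)=0$ otherwise.

**Lemma 10.** *Suppose that $F$ has discriminant $\Delta$ with $|\Delta|\le X$, that (1) holds, and that $k\le\kappa_{\rm loc}(F,g)$. Then*
$$\frac1T\sum_{t\in\mathcal T}w_{\Delta,\eta(F)}(t)\ge X^{-1/4000}.$$

*Proof.* Let $\mathcal B$ be the set of primes that divide $\Delta$ or are at most $2k$. For $p\in\mathcal B$, apply Lemma 7(c) if $p<64^k$ and Lemma 7(b) otherwise. Since $M$ is coprime to these primes, we obtain a set $\Omega$ of classes $t\bmod Q$ on which $\ell_0+Mt$ is a solution at every $p\in\mathcal B$. Its density satisfies
$$\frac{|\Omega|}Q\ge g^{-1}(2k)^{-8\pi(2k)}\,64^{-8k\omega(\Delta)}\ge X^{-O(c)}.$$
The modulus $Q$ is composed of primes in $\mathcal B$, and $Q\le|\Delta|X^{O(c)}\le X^2$.

We sieve $P(t)$ by the set $\mathcal R$ of primes $p\le X$ outside $\mathcal B$. These have $\rho(p)<p/2$, so by (1)
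$$\lambda:=\sum_{p\in\mathcal R}\frac{\rho(p)}p\le2cL,\qquad U:=\prod_{p\in\mathcal R}\Big(1-\frac{\rho(p)}p\Big)\ge e^{-2\lambda}\ge X^{-4c}.$$

Let $Q'\le T^{2/3}$ have no prime factor in $\mathcal R$, and put $h=\lceil L\rceil$. Apply the Bonferroni inequalities at levels $h-1$ and $h$. They show that the number of $t\le T$ in a given class modulo $Q'$ for which $P(t)$ has no prime factor in $\mathcal R$ is
$$\frac T{Q'}\Big(U+O\Big(\frac{\lambda^h}{h!}\Big)\Big)+O\big((1+kX)^h\big)=(1+o(1))\frac{UT}{Q'}.\tag{5}$$
Here we used $\lambda^h/h!\le(2ec)^h\le1/X$ and $(1+kX)^h=\exp(O(L^2))$.

Let $\mathcal A$ be the set of $t\le T$ that lie in $\Omega$ and survive the sieve. By (5), $|\mathcal A|\ge TX^{-O(c)}$. Each $m_i^2$ is a unit square at every $p\le X$, so $w_{\Delta,\eta(F)}=1$ on $\mathcal A$.

For a prime $X<p\le\sqrt T$, apply (5) with $Q'=Qp$. It shows that $p\mid P(t)$ for at most a proportion $2k/p$ of the $t\in\mathcal A$. Each $a_i(t)$ has at most four prime factors greater than $\sqrt T$. Hence the mean of $\omega(P(t))$ on $\mathcal A$ is at most
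$$|\mathcal B|+2k\sum_{p\le T}\frac1p+4k\ll\omega(\Delta)+k\log L\ll cL.$$
For small $c$ this is at most $R/2$. By Markov's inequality, at least half of $\mathcal A$ lies in $\mathcal T$. The lemma follows for small $c$. ∎

### 5.2. Detecting failure

Let $\mathcal P_i(t)$ be the set of primes $p>X$ for which $v_p(a_i(t))$ is odd. For fixed $t$ these sets are disjoint. Remove the largest element from each nonempty $\mathcal P_i(t)$, and let $D(t)$ be the product of all the primes that remain. Put
$$H_\Delta(t)=\prod_{p\mid D(t)}(1+\chi_\Delta(p))-1=\sum_{d\mid D(t),\ d>1}\chi_\Delta(d).$$

**Lemma 11.** *Suppose that $F$ has discriminant $\Delta$ with $|\Delta|\le X$, and that $\kappa(F,g)<k$. Then $H_\Delta(t)=-1$ whenever $w_{\Delta,\eta(F)}(t)=1$.*

*Proof.* Suppose that $w_{\Delta,\eta(F)}(t)=1$ and $H_\Delta(t)\ne-1$. Then $\chi_\Delta(p)=1$ for all $p\mid D(t)$. Hilbert reciprocity and $\prod\eta_p(F)=1$ give $\prod_{p\in\mathcal P_i(t)}\chi_\Delta(p)=1$ for each $i$. So the removed primes split as well.

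By (3), each $a_i(t)$ is now represented by $F$ over every $\mathbb Z_p$. By Lemma 8, $F$ represents $m_i^2a_i(t)=\ell_0+Mt+ig$ for all $i<k$. This is a contradiction. ∎

### 5.3. A mean square estimate

**Lemma 12.** *Let $f$ be multiplicative and supported on squarefree integers. Suppose that $|f(q)|\le1$ for primes $q$, that $f(q)=0$ for $q>X$, and that $\sum_{q\le x}f(q)\ll x^{7/8}L^{16}$ for $x\ge2$. Then for $0<Z\le X$,*
$$\sum_{m\ge1}f(m)e^{-m/Z}\ll X^{1-1/500}.$$

*Proof.* Put $\sigma=1-1/400$ and $y=L^{200}$. The sum equals
$$\frac1{2\pi i}\int_{(\sigma)}\Gamma(s)Z^s\prod_q(1+f(q)q^{-s})\,ds.$$
Since $|1+z|\le\exp(\Re z+|z|^2/2)$, the product is $\ll\exp\big|\sum_qf(q)q^{-s}\big|$.

The primes $q\le y$ contribute $O(y^{1/400})=O(\sqrt L)$ to this last sum. By partial summation, the others contribute
$$\ll|s|L^{16}y^{7/8-\sigma}=|s|L^{-17/2},$$
which is at most $|s|$ for large $X$. By Stirling's formula, $|\Gamma(s)|e^{|s|}$ is integrable on the line $\Re s=\sigma$. So the integral is $\ll X^\sigma\exp(O(\sqrt L))\ll X^{1-1/500}$. ∎

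**Lemma 13.** *We have*
$$V:=\sum_{\Delta\in\mathcal D}e^{-|\Delta|/X}\sum_\eta\Big(\frac1T\sum_{t\in\mathcal T}w_{\Delta,\eta}(t)H_\Delta(t)\Big)^2\ll X^{1-1/1000}.$$

*Proof.* Expanding the square gives
$$V=\frac1{T^2}\sum_{t,t'\in\mathcal T}\ \sum_{\substack{d\mid D(t),\ d'\mid D(t')\\ d,d'>1}}S,\qquad S=\sum_{\Delta\in\mathcal D}e^{-|\Delta|/X}\chi_\Delta(dd')W(\Delta),$$
where $W(\Delta)=\sum_\eta w_{\Delta,\eta}(t)w_{\Delta,\eta}(t')$. For each $(t,t')$ there are at most $4^R$ pairs $(d,d')$.

List the numbers $a_i(t)$ and $a_i(t')$ as $b_1,\dots,b_{2k}$. Then $W(\Delta)$ is the indicator function of the following condition.

> $(*)$ For each $p\le X$, the symbols $(b_j,\Delta)_p$, $1\le j\le2k$, are all equal, and they equal $1$ if $p\nmid\Delta$.

In particular, $S\ll X$.

*Pairs with a common large prime.* For fixed $t\in\mathcal T$, there are at most $2RkT/X$ values of $t'$ for which $P(t)$ and $P(t')$ share a prime greater than $X$. These pairs contribute $O(4^RRk)$ to $V$. From now on fix a pair $(t,t')$ with no such common prime, and fix $d,d'$.

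*Reduction to multiplicative functions.* Let $\mathcal S$ be the set of primes $p\le X$ dividing $2P(t)P(t')$, so $|\mathcal S|\le2R+1$. Each $\Delta\in\mathcal D$ factors uniquely as $\Delta_1m^*$. Here $\Delta_1\in\mathcal D$ is composed of primes in $\mathcal S$, and $m$ is a squarefree positive integer composed of primes $q\le X$ outside $\mathcal S$. Every such pair $(\Delta_1,m)$ occurs. There are $2^{|\mathcal S|+1}$ choices of $\Delta_1$; fix one. By quadratic reciprocity,
$$\chi_\Delta(dd')=\chi_{\Delta_1}(dd')\Big(\frac{dd'}m\Big).$$

For $p\in\mathcal S$, the square class of $m^*$ in $\mathbb Q_p$ is determined by $(\frac pm)$. This includes $p=2$, since $m^*\equiv1\pmod4$. So the part of $(*)$ at primes in $\mathcal S$ depends only on these $|\mathcal S|$ signs. By Fourier expansion, its indicator is a linear combination of the $2^{|\mathcal S|}$ functions $m\mapsto(\frac um)$ with $u\mid\prod_{p\in\mathcal S}p$. The coefficients have modulus at most 1.

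At a prime $q\le X$ outside $\mathcal S$, condition $(*)$ is automatic if $q\nmid m$. If $q\mid m$, it says that the symbols $(\frac{b_j}q)$ are all equal.

It follows that $S$ is a linear combination, with coefficients of modulus at most 1, of at most $2^{4R+3}$ sums $\sum_mf(m)e^{-m|\Delta_1|/X}$. Each $f$ is multiplicative and supported on squarefree integers, with
$$f(q)=\Big(\frac{udd'}q\Big)\prod_{j=2}^{2k}\frac12\Big(1+\Big(\frac{b_1b_j}q\Big)\Big)\qquad(q\le X,\ q\notin\mathcal S),$$
and $f(q)=0$ at all other primes.

*Cancellation.* Expanding the product writes this expression as an average of symbols $(\frac Bq)$, where
$$B=udd'\prod_jb_j^{\nu_j},\qquad\nu_j\ge0,\qquad\sum_j\nu_j\le4k.$$
In particular $\log B\ll k\log T\ll L^8$.

No such $B$ is a square. To see this, take a prime $p\mid d$, say $p\in\mathcal P_i(t)$, and let $p^+$ be the prime removed from $\mathcal P_i(t)$. Both $p$ and $p^+$ divide $a_i(t)$ to an odd power. Neither divides $ud'$ or any other $b_j$. Also $v_p(d)=1$ and $v_{p^+}(d)=0$. Hence $v_p(B)+v_{p^+}(B)$ is odd.

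So $(\frac{4B}{\cdot})$ is a nonprincipal character modulo $4B$, and (4) gives $\sum_{q\le x}f(q)\ll x^{7/8}L^{16}$ for $2\le x\le X$. The $O(L)$ omitted primes in $\mathcal S$ are absorbed in this bound. The bound persists for $x>X$, since $f$ vanishes at larger primes.

Lemma 12 now gives $S\ll2^{4R}X^{1-1/500}$. Therefore
$$V\ll2^{6R}X^{1-1/500}+4^RRk\ll X^{1-1/1000},$$
because $2^{6R}\le X^{1/1000}$. ∎

### 5.4. Conclusion

Call a fundamental discriminant $\Delta$ with $|\Delta|\le X$ *bad for $(k,g)$* if (1) holds and some binary form $F$ of discriminant $\Delta$ has $\kappa(F,g)<k\le\kappa_{\rm loc}(F,g)$.

By Lemmas 10 and 11, each bad $\Delta$ contributes at least $e^{-1}X^{-1/2000}$ to $V$. By Lemma 13, there are $O(X^{1-1/2000})$ of them. Summing over $k\le L$ and $g\le X^c$ gives $O(LX^{1+c-1/2000})$ exceptional discriminants. This is $O(X^{1-c})$ for $c\le1/5000$. ∎

## 6. Proofs of Corollary 4 and Proposition 5

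**Proof of Corollary 4.** Put
$$\vartheta_\Delta(x)=\sum_{p\le x,\ \chi_\Delta(p)=-1}\log p.$$
Let $x=x(X)\to\infty$ with $x\le L$. We claim that
$$\vartheta_\Delta(x)=(\tfrac12+o(1))x\tag{6}$$
for almost all fundamental $\Delta$ with $|\Delta|\le X$, and also for $\Delta=q^*$ for almost all primes $q\le X$. We have
$$2\vartheta_\Delta(x)=\sum_{p\le x}\log p-\sum_{2<p\le x}\chi_\Delta(p)\log p-\sum_{p\le x,\ p\mid\Delta}\log p+O(1).$$
In both families the last sum has mean $O(\log x)$, and the middle sum has mean square $O(x\log x)$. For the mean square over fundamental discriminants, extend the average to all integers of modulus at most $X$, and use the periodicity of $(\frac{\cdot}{pp'})$ for $p\ne p'$. For prime discriminants, use $\chi_{q^*}(pp')=(\frac{pp'}q)$ and (4). The claim follows from Markov's inequality and the prime number theorem.

(a) Take $x=cL/(10\log L)$ and $c'=c/30$, so that $\log G_0=x/3$. By (6) and the Hardy–Ramanujan theorem, almost all $\Delta$ have $\vartheta_\Delta(x)>x/3$ and $\omega(\Delta)\le2\log L$. For every $g\le G_0$ there is then an inert prime $p\le x$ that does not divide $g$. By Lemma 7(a), $\kappa_{\rm loc}(F,g)<2x$. So $k=\kappa_{\rm loc}(F,g)$ satisfies (1), and Theorem 3 applies.

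(b) The same argument works for $\Delta=q^*$, because $X^{1-c}=o(\pi(X))$. It also gives $p(q,g)\le x$. We may assume that $q>\sqrt X>64^{2x}$. Lemma 7(b) then gives $\kappa_q(F,g)\ge2p(q,g)-1$. By Lemma 7(a), $\kappa_{\rm loc}(F,g)=2p(q,g)-1$.

(c) There is a $g\le G$ with $p(q,g)>y$ if and only if $\vartheta_{q^*}(y)\le\log G$. Apply (6) at $y=(2\pm\varepsilon)\log G$, for arbitrarily small fixed $\varepsilon>0$. This gives $\max_{g\le G}p(q,g)=(2+o(1))\log G$ for almost all $q$. Now use (b).

(d) Put $k=\lfloor cL/(2\log L)\rfloor$ and $r=4\prod_{p\le k}p=X^{o(1)}$. By (4), there are $X^{1-o(1)}$ primes $q\in(X/2,X]$ with $q\equiv-1\pmod r$. For one of them, $-q$ is not exceptional in Theorem 3. Every prime $p\le k$ splits in $\mathbb Q(\sqrt{-q})$, and $q>64^k$. So Lemma 7 gives $\kappa_{\rm loc}(F,1)\ge k$, and Theorem 3 gives $\kappa(F,1)\ge k$. ∎

**Proof of Proposition 5.** Let $\Delta=q^*$. A cyclic group of order $h\ge2$ is covered by the subset products of $\lceil\log_2h\rceil\le2\log_2h$ elements. Since $|\mathrm{Cl}^+(\Delta)|\ll q$, the group $\mathrm{Cl}^+(\Delta)$ is covered by the subset products of $J\ll\log q$ classes. By reduction theory, these classes contain integral ideals $\mathfrak a_1,\dots,\mathfrak a_J$ of norm at most $\sqrt q$.

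Put $m=\prod_jN\mathfrak a_j$, so that $\log m\ll(\log q)^2$. The ideals $\prod_{j\in I}\mathfrak a_j^2\prod_{j\notin I}(N\mathfrak a_j)$ show that $m$ is flexible.

Let $F$ have discriminant $\Delta$, and let $n_q$ be the least non-residue modulo $q$. The product formula gives $\eta_q(F)=1$. By (3), every integer $1\le a<n_q$ is represented by $F$ over every $\mathbb Z_p$. By Lemma 8, $F$ represents $0,m^2,\dots,(n_q-1)m^2$. Hence
$$n_q\le\kappa(F,m^2)\ll(\log q)^2+(\log q)^A\ll(\log q)^A.\qquad∎$$
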